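# Local Problems on Trees and the Limits of Finitary Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which local problems on regular trees can be solved by finitary factors of iid, and how fast. We prove two main results.

1. We locate the first uniform complexity above $\log\log 1/\varepsilon$. It is not $\log 1/\varepsilon$ but
$$\log(1/\varepsilon)\cdot\exp\Big(\Theta\big(\sqrt{\log\log 1/\varepsilon}\big)\Big).$$
Every problem that can be solved faster can be solved in $O(\log\log 1/\varepsilon)$, and perfect matching in the square of the tree attains the bound. In particular, a solution whose coding radius has exponential tails can always be replaced by one with doubly exponential tails.

2. On edge-colored regular trees, and on every finitely generated group with a nonabelian free subgroup, we give a problem with eight labels that always has a measurable solution but has no finitary one. Thus factors of iid solve strictly more local problems than finitary factors in this setting.

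## 1 Introduction

A local problem asks for a labeling of a graph whose correctness can be checked near each vertex. Following Bernshteyn [Ber23], Brandt, Chang, Grebík, Grunau, Rozhoň and Vidnyánszky [BCG+22] compared three ways of solving such problems on regular trees. We continue this comparison in the range that their work left open.

**Distributed Computing.** On trees with $n$ vertices, the randomized LOCAL complexities up to $\log n$ are $O(1)$, $\Theta(\log^* n)$, $\Theta(\log\log n)$ and $\Theta(\log n)$; see [CP19, CHL+20, BCG+22]. All four occur. For example, perfect matching belongs to the last class.

**Finitary Factors and Uniform Algorithms.** A factor of iid computes a labeling of the infinite tree equivariantly from independent random labels. It is *finitary* if each vertex stops after reading a finite ball, whose radius is called the coding radius. Finitary factors are the same as uniform local algorithms. The *uniform complexity* $t(\varepsilon)$ is the radius that suffices with probability $1-\varepsilon$ [HSW17, GR21].

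By [BCG+22], the first three classes above have exact uniform counterparts, with $1/\varepsilon$ in place of $n$. The landscape from $\log 1/\varepsilon$ upwards was posed there as an open problem. Their main example in this range is perfect matching in the square of the tree, which they placed between $\log 1/\varepsilon$ and a power of it with exponent above 30.

**Descriptive Combinatorics.** The class $\mathsf{MEASURE}$ consists of the problems that can be solved measurably on every regular Borel forest. Both $\mathsf{MEASURE}$ and the finitary class $\mathsf{ffiid}$ are contained in the class $\mathsf{fiid}$ of problems solvable by factors of iid. The first question in [BCG+22] asks how these three classes are related.

Perfect matching is in $\mathsf{fiid}$ [LN11], and Kun [Kun21] proved that it is not in $\mathsf{MEASURE}$. Berlow, Bernshteyn, Lyons and Weilacher [BBLW25] separated $\mathsf{ffiid}$ from $\mathsf{fiid}$ on the grids $\mathbb Z^d$, $d\ge2$. To our knowledge, no such separation was known for free groups or for trees.

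## 2 Our Contributions

Throughout, the degree $\Delta\ge3$ is fixed, logarithms are natural unless a base is shown, and
$$\Lambda_c(\varepsilon)=\log(1/\varepsilon)\cdot\exp\big(c\sqrt{\log\log 1/\varepsilon}\big).$$

### 2.1 A Gap Reaching Past $\log 1/\varepsilon$

The analogy with finite trees suggests a uniform class $\Theta(\log 1/\varepsilon)$. We show that this class is empty.

**Theorem 2.1.** *Every local problem on the $\Delta$-regular tree with uniform complexity $O(\Lambda_{1/3})$ has uniform complexity $O(\log\log 1/\varepsilon)$.*

The threshold is correct up to the constant in the exponent. Let $\Pi^2_{\rm pm}$ be the problem of partitioning the vertices into pairs at distance at most two.

**Theorem 2.2.** *There is a constant $C$ such that $\Pi^2_{\rm pm}$ can be solved with uniform complexity $O(\Lambda_C)$. It cannot be solved with uniform complexity $O(\Lambda_{1/3})$.*

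The lower bound also applies to perfect matching and to proper $\Delta$-edge coloring, since either one yields a solution of $\Pi^2_{\rm pm}$. So neither can be produced by a finitary factor with exponential tails.

**Where the threshold comes from.** Let $U_r$ be the set of vertices that are still undecided at radius $r$. These sets are nested, because a finitary factor never revises an output. We show that a much sparser factor of iid subset of $U_r$ has a smaller exponential growth rate of paths, by a constant factor. This is analogous to Kahale's theorem on small subgraphs of Ramanujan graphs [Kah95] and to its non-backtracking version in [HMMP24]. Here the host graph is itself a random subset of the tree, so the estimate can be iterated.

A fast algorithm allows about $\sqrt{\log\log 1/\varepsilon}$ iterations before the density reaches $\varepsilon$. Eventually some $U_r$ is subcritical, and we can then cut it into small pieces. The upper bound loses only a constant factor at each of the same number of scales.

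### 2.2 Separating $\mathsf{ffiid}$ from $\mathsf{MEASURE}$ and $\mathsf{fiid}$

Our second result concerns Cayley graphs. These include the $\Delta$-regular tree with a given proper $\Delta$-edge coloring, which is the Cayley graph of $(\mathbb Z/2)^{*\Delta}$.

**Theorem 2.3.** *Let $\Gamma$ be a finitely generated group with a nonabelian free subgroup. Then $\mathsf{MEASURE}(\Gamma)\not\subseteq\mathsf{ffiid}(\Gamma)$. In particular, $\mathsf{ffiid}\subsetneq\mathsf{fiid}$ on nonabelian free groups and on edge-colored $\Delta$-regular trees.*

The example is an affine version of the repeat-accumulate codes of Divsalar, Jin and McEliece [DJM98]. Its behavior mirrors the sublinear minimum distance of such codes [KU98]. Two solutions can be very close, but then they must differ along polynomially long segments of fixed lines. A measurable construction can use such segments. For a finitary factor they are exponentially unlikely, which is an obstruction of the large-deviation type used in [vdBS99].

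The proof needs the generators to specify the lines. We do not settle the separation for trees without edge colors.

**Roadmap.** Section 3 collects definitions and quoted results. Sections 4, 5 and 6 prove Theorems 2.1, 2.2 and 2.3, respectively.

## 3 Preliminaries

### 3.1 Local Problems and Uniform Algorithms

Let $T$ be the infinite $\Delta$-regular tree, let $o$ be a fixed vertex, and put $b=\Delta-1$. We write $B(v,r)$ for the ball of radius $r$ around $v$.

A local problem, or *LCL*, consists of a finite set of half-edge labels, a list of allowed multisets at a vertex, and a list of allowed pairs on an edge. A finite $\Delta$-regular tree is a finite subtree of $T$ in which every vertex keeps all of its half-edges. The class $\mathsf{RLOCAL}(t(n))$ contains the LCLs that can be solved on such trees in $t(n)$ rounds with probability at least $1-1/n$.

A *uniform algorithm* computes an almost surely valid solution on $T$ from iid labels $\omega_v\in[0,1]$, measurably and $\operatorname{Aut}(T)$-equivariantly. Its coding radius $R(v)$ is almost surely finite. The event $\{R(v)\le r\}$, and the output at $v$ on this event, are determined by the labels in $B(v,r)$. The algorithm has complexity $t(\varepsilon)$ if $\mathrm P(R(o)>t(\varepsilon))\le\varepsilon$. The corresponding classes are denoted by $\mathsf{OLOCAL}$.

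**Theorem 3.1** ([CP19, CHL+20], [BCG+22, Section 5]). *On $\Delta$-regular trees,*
$$\mathsf{RLOCAL}(o(\log n))=\mathsf{RLOCAL}(O(\log\log n))=\mathsf{OLOCAL}(O(\log\log 1/\varepsilon)).$$
*The problem $\Pi^2_{\rm pm}$ is not in this class.*

We also use the mass transport principle: $\mathbf E\sum_v F(o,v)=\mathbf E\sum_vF(v,o)$ for every equivariant random function $F\ge0$.

### 3.2 Problems on Groups

An LCL on a finitely generated group $\Gamma$ has a finite alphabet and restricts the labels at the points $\gamma v$, where $\gamma$ ranges over a fixed finite set. It belongs to $\mathsf{MEASURE}(\Gamma)$ if, for every free Borel action and every Borel probability measure, some Borel labeling solves it on an invariant conull set. The measure need not be invariant.

The classes $\mathsf{fiid}(\Gamma)$ and $\mathsf{ffiid}(\Gamma)$ are defined using iid labels on $\Gamma$ and maps that commute with right translations. The Bernoulli action shows that $\mathsf{MEASURE}(\Gamma)\subseteq\mathsf{fiid}(\Gamma)$.

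### 3.3 Entropy

Write $H$ for Shannon entropy and $I$ for mutual information. We need two forms of the edge-vertex inequality.

**Theorem 3.2** ([Bow10, BS18]; see also [BGH19]). *Let $Y$ be a factor of iid with finitely many values.*

*(a) If $Y$ is an $\operatorname{Aut}(T)$-factor and $u,v$ are adjacent, then $\Delta\, I(Y(u);Y(v))\le2H(Y(v))$.*

*(b) If $Y$ is a factor on the free group with basis $t_1,t_2,t_3$, then $\sum_i I(Y(1);Y(t_i))\le H(Y(1))$.*

For events $A,B$ we have the elementary bounds
$$I(1_A;1_B)\ge \mathrm P(A\cap B)\Big(\log\frac{\mathrm P(A\cap B)}{\mathrm P(A)\mathrm P(B)}-1\Big),\qquad H(1_A)\le \mathrm P(A)\Big(\log\frac1{\mathrm P(A)}+1\Big).\tag{1}$$
The first holds because relative entropy is a sum of nonnegative terms $p\log(p/q)-p+q$.

## 4 The Gap Theorem

Fix a uniform algorithm for an LCL $\Pi$, and put $U_r=\{v:R(v)>r\}$. Let $p_r(L)$ be the probability that a given path with $L$ vertices is contained in $U_r$. We call $U_r$ *subcritical* if $\inf_L b^Lp_r(L)=0$.

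Theorem 2.1 follows from Theorem 3.1 and the next two propositions.

**Proposition 4.1.** *If the algorithm has complexity $O(\Lambda_{1/3})$, then some $U_r$ is subcritical.*

**Proposition 4.2.** *If some $U_r$ is subcritical, then $\Pi\in\mathsf{RLOCAL}(O(\sqrt{\log n}))$.*

### 4.1 Counting Undecided Paths

We measure the growth rate $g>0$ of $U_r$ by the condition
$$2b^{L+2r}p_r(L)\le e^{gL},\qquad 1\le r\le L.\tag{2}$$
Let $N_j(v)$ be the number of paths in $U_r$ that start at $v$ and have $j$ edges. Condition (2) controls this number with high probability.

**Lemma 4.3.** *If (2) holds, then for all $j\ge0$ and $K\ge1$,*
$$\mathrm P\big(N_j(v)>K\Delta b^{6L}e^{gj}\big)\le\Delta e^{1-K}.$$

*Proof.* The case $j=0$ is trivial. Root $T$ at $v$, and put $M=L+2r\le3L$ and $\mu=e^{gL}$.

For $u\ne v$ and a descending path $u=x_0,\dots,x_M$, call $x_M$ an *heir* of $u$ if $x_r,\dots,x_{r+L-1}\in U_r$. The heirs of $u$ are determined by the labels of $u$ and of its descendants within distance $M-1$. These sets of labels are disjoint for distinct vertices $u$ of depth $1$ modulo $M$. Hence the iterated heirs of a neighbor of $v$ form a Galton–Watson process $(Z_n)$. Its offspring variable $\xi$ satisfies $\xi\le b^M$ and $\mathbf E\xi\le\mu/2$.

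For $0\le\theta\le b^{-M}$ we have $\mathbf Ee^{\theta\xi}\le1+2\theta\,\mathbf E\xi\le e^{\theta\mu}$. Therefore $\mathbf Ee^{\theta Z_n}\le\mathbf Ee^{\theta\mu Z_{n-1}}$. Iterating from $\theta=b^{-M}\mu^{-n}$ gives $\mathbf Ee^{\theta Z_n}\le e$, and so
$$\mathrm P(Z_n>Kb^M\mu^n)\le e^{1-K}.$$

Take $n=\lfloor(j-1)/M\rfloor$, so that $\mu^n\le e^{gj}$. Every path counted by $N_j(v)$ passes through generation $n$ of one of the $\Delta$ processes. From there it has at most $b^M$ continuations. A union bound finishes the proof. ∎

### 4.2 The Structure of Sparse Sets

Next we apply the rake-and-compress process of Miller and Reif [MR89] to a sparse factor of iid set. The degree bound (3) below is a standard consequence of the edge-vertex inequality; compare [CHV20].

**Lemma 4.4.** *There is $c_0\in(0,1)$, depending only on $\Delta$, such that the following holds for all large $k$. Let $W$ be a factor of iid vertex set with $\mathrm P(o\in W)\le e^{-k}$, and let $\ell=\lfloor c_0k\rfloor$. Then there is an equivariant function $\tau:W\to\mathbb N$ such that, almost surely:*

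*(i) along every path in $W$ with $\ell$ edges, $\tau$ is first nondecreasing and then nonincreasing;*

*(ii) for $v\in W$ and $j\le\ell$, at most $j+1$ paths in $W$ with $j$ edges start at $v$ and have $\tau$ nondecreasing.*

*Proof.* Consider any factor of iid subset of $W$ with density $\delta>0$ and average induced degree $d\ge2$. A given edge has both ends in it with probability $d\delta/\Delta$. Theorem 3.2(a) and (1) give
$$d\,\big(\log(1/\delta)-\log\Delta-1\big)\le2\big(\log(1/\delta)+1\big).$$
Since $\delta\le e^{-k}$, there is $C_0=C_0(\Delta)$ such that
$$d\le2+C_0/k.\tag{3}$$

Put $D=2\ell+1$. A *thread* of a vertex set is a path of $D$ vertices that all have induced degree exactly two. Let $W_0=W$. Obtain $W_{n+1}$ from $W_n$ by removing all vertices of degree at most one and all vertices on threads.

The set $W_\infty=\bigcap_nW_n$ has minimum degree at least two and has no thread, because the degree of each surviving vertex stabilizes. Suppose it has positive density. Every maximal run of degree-two vertices has fewer than $D$ vertices and ends at vertices of degree at least three. By mass transport, the latter make up a fraction at least $1/(1+\Delta D)$ of $W_\infty$. The average degree is therefore at least $2+1/(1+\Delta D)$. This contradicts (3) if $c_0$ is small and $k$ is large. So $W_\infty$ is almost surely empty.

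Set $\tau(v)=n$ for $v\in W_n\setminus W_{n+1}$. Each $v$ has at most two neighbors $u\in W$ with $\tau(u)\ge\tau(v)$. If it has two, then it lies on a thread of $W_{\tau(v)}$, and $\tau$ is constant on this thread.

If (i) fails, the path contains a run of vertices with $\tau=n$ that is flanked on both sides by vertices with $\tau>n$. The vertices of the run have no neighbors in $W_n$ off the path. So the run contains a whole thread, which is impossible because $D>\ell$.

We prove (ii) by induction on $j$. If $v$ has at most one admissible next vertex, there are at most $j$ paths. Otherwise $v$ lies on a thread, which continues for at least $\ell$ vertices in one of the two directions. Exactly one path starts in that direction, and at most $j$ start in the other. ∎

### 4.3 Proof of Proposition 4.1

Put $h(k)=\exp(0.35\sqrt{\log k})$. The hypothesis implies that, for all large $k$,
$$\mathrm P\big(R(o)>kh(k)\big)\le e^{-k}.\tag{4}$$

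Let $g_0=\log(2b^3)$, and let $C_1=C_1(\Delta)$ be a large constant. Say that a pair $(k,g)$ with $0<g\le g_0$ is *attained* if (2) holds for some integers $r\le L\le gk/C_1$. Taking $r=L=1$ shows that $(k,g_0)$ is attained for every large $k$.

**Lemma 4.5.** *The following holds for all large $k$. Suppose that $(k,g)$ is attained, and put $s=\lceil kh(k)\rceil$.*

*(a) If $g\,h(k)>1/16$, then $(kh(k)^4,\,3g/4)$ is attained.*

*(b) If $g\,h(k)\le1/16$, then $U_s$ is subcritical.*

*Proof.* Fix witnesses $r,L$ and write $h=h(k)$. We have $r\le L\le k\le s$, so $U_s\subseteq U_r$. By (4), the set $U_s$ has density at most $e^{-k}$. The counts $N_j$ always refer to $U_r$.

**(a)** Apply Lemma 4.4 to $U_s$ to obtain $\ell$ and $\tau$. Put $A=k^3\Delta b^{6L}$. Call $v$ *crowded* if $N_j(v)>Ae^{gj}$ for some $j\le\ell$. By Lemma 4.3, this has probability at most $(\ell+1)\Delta e^{1-k^3}$. Let $W$ be the set of uncrowded vertices of $U_s$.

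For equivariant functions $f\ge0$, write $\|f\|^2=\mathbf Ef(o)^2$. Suppose an equivariant kernel $S\ge0$ has row sums at most $\alpha$ and column sums at most $\beta$. Then Cauchy–Schwarz and mass transport give
$$\|Sf\|^2\le\alpha\,\mathbf E\sum_wS(o,w)f(w)^2\le\alpha\beta\|f\|^2.\tag{5}$$

Let $Q(u,w)$ indicate that the path from $u$ to $w$ has $\ell$ edges and lies in $W$. Let $S_j(u,w)$ indicate that this path has $j$ edges, lies in $W$, and has $\tau$ nondecreasing. Lemma 4.4(i) gives the entrywise bound
$$Q\le\sum_{j=0}^{\ell}S_jS_{\ell-j}^{\mathsf T}.$$
The row sums of $S_j$ are at most $\ell+1$ by Lemma 4.4(ii). Its column sums are at most $Ae^{gj}$ because the vertices of $W$ are uncrowded. So (5) yields
$$\|Q\|\le(\ell+1)^2Ae^{g\ell/2}\le e^{0.6g\ell}.\tag{6}$$
For the last inequality, note that $\log((\ell+1)^2A)=6L\log b+O(\log k)$. The first term is at most $g\ell/20$ when $C_1$ is large. So is the second for large $k$, since $gk>k/(16h)$.

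Let $C_2=C_2(\Delta)\ge g_0$ be large. Choose the least $n$ with $n\ell\ge C_2s/g$, and put $L'=n\ell+1$. Then $s\le L'=O(kh^2)$, and in particular $L'\le k^2$.

The expected number of paths in $W$ that start at $o$ and have $n\ell$ edges is at most $\mathbf E(Q^n1)(o)\le e^{0.6gL'}$. A path in $U_s$ either lies in $W$ or contains a crowded vertex. Hence
$$b^{L'-1}p_s(L')\le e^{0.6gL'}+b^{L'}L'(\ell+1)\Delta e^{1-k^3}\le2e^{0.6gL'}.$$
Since $gL'\ge C_2s$, we conclude that
$$2b^{L'+2s}p_s(L')\le4b^{2s+1}e^{0.6gL'}\le e^{0.75gL'}.$$
This is (2) for $s$, $L'$ and $3g/4$. Finally, $gkh^4>kh^3/16$, so $L'\le(3g/4)kh^4/C_1$ for large $k$.

**(b)** Now $gs\le2gkh\le k/8$. Fix a path with $2s+1$ vertices and midpoint $o$. Let $E$ be the event that this path lies in $U_r$ and that $o\in U_s$. There are at least $b^{2s}$ directed paths of this shape. By symmetry, Cauchy–Schwarz and Lemma 4.3,
$$b^{2s}\,\mathrm P(E)\le\mathbf E\big[1_{o\in U_s}N_s(o)^2\big]\le e^{-k/2}\big(\mathbf EN_s(o)^4\big)^{1/2}=O\big(b^{12L}e^{-k/4}\big).$$

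Put $M=2s+2r+1$. Then $b^M\mathrm P(E)=O(b^{15L}e^{-k/4})$. Since $L\le g_0k/C_1$, this is at most $1/2$ when $C_1$ and $k$ are large.

The event $E$ depends only on the labels in $B(o,s+r)$. A path with $nM$ vertices contains $n$ copies of our path whose midpoints are $M$ apart, and the corresponding events are independent. All of them occur if the long path lies in $U_s$. Therefore $b^{nM}p_s(nM)\le2^{-n}$ for every $n$. ∎

To finish the proof of Proposition 4.1, take $k_0$ large and define
$$k_{i+1}=k_ih(k_i)^4,\qquad g_i=(3/4)^ig_0.$$
Then $\log k_{i+1}=\log k_i+1.4\sqrt{\log k_i}$, so $\sqrt{\log k_{i+1}}\le\sqrt{\log k_i}+0.7$. It follows that $h(k_i)\le h(k_0)e^{0.245i}$. As $e^{0.245}<4/3$, we have $g_ih(k_i)\to0$.

By Lemma 4.5(a), the pairs $(k_i,g_i)$ are attained up to and including the first index with $g_ih(k_i)\le1/16$. Lemma 4.5(b) then gives a subcritical set. ∎

### 4.4 Proof of Proposition 4.2

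On an $n$-vertex tree, a subcritical set may still contain paths of length $\Theta(\log n)$. We cut these paths by changing the random labels so that selected vertices become decided. The changes can create new undecided vertices nearby. To control them, we cut only at vertices from which two long, mostly undecided paths start.

**Almost open paths.** Fix $r$ such that $U_r$ is subcritical. In particular, $\mathrm P(R(o)\le r)>0$. Choose $L$ such that $b^Mp_r(L)\le1/16$, where $M=L+2r$. Choose $\gamma\in(0,1)$ with $(16b^M)^{\gamma M}\le4$.

Let $m$ be a large multiple of $M$. A path with $m$ vertices is *almost open* if at most $\gamma m$ of its vertices lie outside $U_r$.

Split a given path into $m/M$ blocks of $M$ vertices. The events that the first $L$ vertices of a block lie in $U_r$ are independent. If the path is almost open, at most $\gamma m$ of these events fail. So the path is almost open with probability at most
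$$2^{m/M}(16b^M)^{-(1-\gamma M)m/M}\le2^{-m/M}b^{-m}.$$
Consequently, an almost open path starts at a given vertex with probability at most $2^{-m/M}$.

**A likely event.** Let $P$ be any path with $3m$ vertices. For $u\in P$, let $T_u$ be the set of vertices of $T$ whose nearest point on $P$ is $u$. Call $u$ *spoiled* if some almost open path is contained in $T_u$ and starts within distance $2r$ of $u$.

Each vertex is spoiled with probability at most $q=\Delta^{2r+1}2^{-m/M}$. These events are independent for vertices of $P$ at mutual distance at least $2r+1$. Put $\beta=\gamma/(4r+1)$. Then
$$\mathrm P(P\text{ has more than }\beta m\text{ spoiled vertices})\le2^{3m}q^{\beta m/(2r+1)}=e^{-\Omega(m^2)}.\tag{7}$$

**The algorithm.** View the input tree $F$ as a subtree of $T$. Each vertex of $F$ also generates the labels beyond its unused half-edges. There are at most $n^2$ paths in $F$. By (7), we can choose $m=\Theta(\sqrt{\log n})$ so that, with probability at least $1-n^{-2}$, every path of $F$ with $3m$ vertices has at most $\beta m$ spoiled vertices. Assume that this event holds.

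A vertex of $F$ is a *candidate* if two almost open paths start there and leave through different neighbors. Compute a maximal set $S$ of candidates at mutual distance greater than $2r$. This takes $O(m+\log^*n)$ rounds with high probability [Lin92].

For each $s\in S$, replace the labels in $B(s,r)$ by a fresh sample conditioned on $R(s)\le r$. These balls are disjoint. Let $U'$ be the set of vertices with coding radius greater than $r$ under the new labels. Then $U'\cap S=\emptyset$, and $U'$ agrees with $U_r$ at distance greater than $2r$ from $S$.

**Claim.** *The set $F\cap U'$ contains no path with $3m$ vertices.*

Suppose that $P$ is such a path. If $s\in S$ is within distance $2r$ of $P$, then $s\in T_u\setminus\{u\}$ for some $u\in P$. One of the two almost open paths at $s$ leads away from $u$, so $u$ is spoiled.

It follows that at most $(4r+1)\beta m=\gamma m$ vertices of $P$ are within distance $2r$ of $S$. All other vertices of $P$ lie in the original set $U_r$. Hence every subpath of $P$ with $m$ vertices is almost open, and each of the $m$ middle vertices of $P$ is a candidate. One of them is at distance greater than $2r$ from $S$. This contradicts maximality and proves the claim.

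Vertices outside $U'$ now give their outputs under the new labels. For each of the finitely many possible sets $S$, the modified labels have a law that is absolutely continuous with respect to the iid law. So the uniform algorithm almost surely produces a valid solution on the new labels, and our partial solution can be completed.

Each component of $F\cap U'$ has diameter less than $3m$, and distinct components share no constraint. Each one therefore finds a completion by exhaustive search in $O(m)$ rounds. ∎

## 5 A Matching Upper Bound via One-Ended Forests

In a *one-ended spanning forest*, every vertex chooses a neighbor as its parent, no two vertices choose each other, and every vertex has finitely many descendants. Conley, Marks and Tucker-Drob [CMT16] constructed such forests measurably, and [BCG+22] made the construction finitary. We keep their alternation of clustering and sparsification, and we use a clustering step that loses only a constant factor in distance.

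**Theorem 5.1.** *For some constant $C$, a uniform algorithm of complexity $O(\Lambda_C)$ constructs a one-ended spanning forest, with each vertex learning its parent and its whole subtree.*

*Proof of Theorem 2.2.* The lower bound follows from Theorems 2.1 and 3.1. For the upper bound we process the forest from its leaves, as in [BCG+22]. Each vertex pairs up its unmatched children in the order of their labels. If one child is left over, the vertex matches that child to itself. The partner of a vertex is determined by the subtree of its parent, so Theorem 5.1 gives complexity $O(\Lambda_C)$. ∎

### 5.1 One Clustering Step

Let $F$ be a locally finite tree with minimum degree at least $D+1$, where $D\ge2$. We assume no upper bound on the degrees. Let $m\ge1$ and $N=D^m$.

A finite connected set $A$ has $\partial A=2+\sum_{v\in A}(\deg v-2)$ outgoing edges. This number exceeds $|A|$ and increases with $A$. Let $\rho(u)\le m$ be the least radius with $\partial B(u,\rho(u))\ge N$. We call this ball the *territory* of $u$.

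A vertex $u$ is *balanced* if $\rho(w)\ge\rho(u)/2$ for all $w\in B(u,3\rho(u))$. Give the vertices iid uniform priorities. A balanced vertex is a *center* if it has the highest priority among the balanced vertices whose territories meet its own. The territories of centers are disjoint. Whether $u$ is a center is determined by the degrees and priorities in $B(u,6m)$.

**Lemma 5.2.** *For every vertex $v$ and every integer $t\ge0$, the probability that there is no center within distance $28m+t$ of $v$ is at most $\exp(-N2^t)$.*

*Proof.* From an unbalanced vertex $u$ we can move a distance at most $3\rho(u)$ and more than halve $\rho$. So every vertex is within distance $6m$ of a balanced one.

Suppose that $u,u'$ are balanced and their territories meet. Balancedness of $u'$ gives $\rho(u')\le2\rho(u)$, and hence $u'\in B(u,3\rho(u))$. We claim that this ball has at most $N^{12}$ vertices. This is clear if $\rho(u)=0$. Otherwise put $\sigma=\lceil\rho(u)/2\rceil$. Every $w$ in the ball has $\rho(w)\ge\sigma$, so
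$$|B(w,\sigma)|=|B(w,\sigma-1)|+\partial B(w,\sigma-1)<2N.$$
Every vertex of the ball is reached from $u$ by six steps of length at most $\sigma$ inside the ball. This gives at most $(2N)^6\le N^{12}$ vertices. Thus each balanced vertex is a center with probability at least $N^{-12}$. This event depends only on the priorities within distance $2m$.

There are at least $N^{13}2^t$ vertices at distance $13m+t$ from $v$. From each of them, move $9m$ further away from $v$ and choose a balanced vertex within distance $6m$. The chosen vertices lie within distance $28m+t$ of $v$ and are more than $6m$ apart. They become centers independently, which proves the lemma. ∎

Assign each vertex to the center with the nearest territory, breaking ties by priority. The resulting *cells* are connected. Each contains the territory of its center, so a finite cell has at least $N$ outgoing edges.

### 5.2 Proof of Theorem 5.1

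**Construction.** Set
$$D_j=2^{2^{j(j+1)/2}},\qquad m_j=2^{j+3},\qquad N_j=D_j^{m_j}=D_{j+1}^4.$$
At level $j$, the vertices of $T$ are partitioned into finite connected *clusters*, each with a root. Some edges between clusters are *live*. The clusters and live edges form a forest $F_j$ of minimum degree at least $D_j+1$. At level $0$, the clusters are single vertices and all edges are live.

To pass to level $j+1$, run the clustering step on $F_j$ with parameters $D_j$ and $m_j$. Each cell becomes a cluster and inherits the root of its center. By mass transport, the new clusters are almost surely finite. Each new cluster then picks $D_{j+1}+1$ of its outgoing live edges uniformly at random. An edge is live at level $j+1$ if at least one side picks it. All random choices use fresh bits stored at the roots.

The degree condition holds by construction. Moreover, for every edge $e$,
$$\mathrm P(e\text{ is live at level }j+1)\le2(D_{j+1}+1)/N_j\le D_{j+1}^{-2}.\tag{8}$$

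A vertex $v$ is *finished at level $j$* if it lies on no path inside its cluster from the root to an endpoint of a live edge. Its parent is then its neighbor towards the root. The part of the cluster behind $v$ is finite and meets no live edge. So this part and the parent of $v$ stay the same at all later levels. If every vertex eventually finishes, we obtain a one-ended spanning forest.

**Parameters.** Fix a small $\varepsilon$ and put $k=\log_2(1/\varepsilon)$. Let $i$ be least with $D_i\ge1/\varepsilon$. Then $2^{i(i-1)/2}<k$ and $i=O(\sqrt{\log k})$.

Put $t_j=0$ if $N_j\ge k^3$, and $t_j=\lceil3\log_2k\rceil$ otherwise. Only $O(\sqrt{\log\log k})$ of the $t_j$ are nonzero. Define
$$a_j=28m_j+t_j,\qquad q_0=1,\qquad q_{j+1}=10a_jq_j.$$
Then
$$q_i\le2^{O(i)}\,2^{i(i-1)/2}\,(\log k)^{O(\sqrt{\log\log k})}\le k\exp\big(O(\sqrt{\log k})\big)\le k^2.\tag{9}$$

Let $G$ be the event that, for all $j<i$ and all $u\in B(o,q_i)$, the level-$j$ cluster of $u$ has a center within $F_j$-distance $a_j$. By Lemma 5.2,
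$$\mathrm P(G^c)\le i\,\Delta^{q_i+1}e^{-k^3}\le\varepsilon/2.$$

**Coding radius.** A vertex computes its clusters recursively, exploring lower levels only as needed. We show by induction on $j\le i$ that the following holds on $G$. If $\operatorname{dist}(u,o)\le q_i-q_j$, then the level-$j$ cluster of $u$ has diameter less than $q_j$, and this cluster, its root and its live edges are computed within $B(u,q_j)$.

The case $j=0$ is clear. For the inductive step, let $\operatorname{dist}(u,o)\le q_i-q_{j+1}$, and let $w$ be the level-$j$ cluster of $u$. Following paths in $F_j$ from $w$, the induction hypothesis shows that a cluster at $F_j$-distance $d\le8a_j$ is entered within distance $dq_j$ of $u$. So the induction hypothesis and the event $G$ apply to all these clusters.

Each of them is within $F_j$-distance $a_j+m_j$ of the center of its cell. It can identify that center by exploring to distance $a_j+7m_j\le2a_j$. Since cells are connected, the cell of $w$ and its neighboring clusters lie within distance $3a_j$ of $w$. The adjacent cells and their neighbors lie within distance $6a_j$.

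Exploring to distance $8a_j$ therefore determines all these cells and their picks. This stays inside $B(u,(8a_j+1)q_j)$. The new cluster has diameter less than $3a_jq_j$. The induction is complete.

**Finishing.** Let every half-edge of an edge that is live at level $i$ send unit mass to each of the first $q_i$ vertices on the path to its root. By (8), (9) and mass transport,
$$\mathrm P(o\text{ is unfinished at level }i\text{ and its cluster has diameter}<q_i)\le\Delta q_iD_i^{-2}\le\Delta k^2\varepsilon^2\le\varepsilon/2.$$
Hence, with probability at least $1-\varepsilon$, the vertex $o$ is finished and learns its parent and its subtree within radius $q_i$. Letting $\varepsilon\to0$ shows that every vertex almost surely finishes. By (9), $q_i=O(\Lambda_C(\varepsilon))$. ∎

## 6 $\mathsf{MEASURE}\not\subseteq\mathsf{ffiid}$

Let $\Gamma$ be as in Theorem 2.3, and choose $t_1,t_2,t_3\in\Gamma$ that freely generate a free subgroup. A labeling consists of three bits $x_1(v),x_2(v),x_3(v)$ at each point. Working modulo two, put
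$$\partial_ix(v)=x_i(v)+x_i(t_iv).$$
The problem $\Pi_{\rm ra}$ requires that, at every point,
$$\partial_1x(v)+1=\partial_2x(v)=\partial_3x(v).\tag{10}$$
No constant labeling is a solution. Theorem 2.3 follows from the two propositions below.

### 6.1 A Measurable Solution

**Proposition 6.1.** $\Pi_{\rm ra}\in\mathsf{MEASURE}(\Gamma)$.

*Proof.* Fix a free Borel action on $X$ and a Borel probability measure $\mu$. Distances refer to the Schreier graph of $t_1,t_2,t_3$.

**Markers.** For $j\ge1$, put $L_j=8^j$. By [KST99], there is a finite Borel coloring of $X$ in which distinct points at distance at most $10L_j$ have different colors. For $i\in\{1,2,3\}$, form $M_{i,j}$ by including each color class with probability $16^{-j}$. All these choices are independent. Set
$$A_{i,j}=\bigcup_{0\le n<L_j}t_i^nM_{i,j}.$$
A given point belongs to $A_{i,j}$ with probability $1-(1-16^{-j})^{8^j}\in[2^{-j-1},2^{-j}]$.

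Call $w$ an *$(i,j)$-exit* if $w\in A_{i',j}$ for both indices $i'\ne i$. Let $F_{i,j}$ be the set of points $v$ such that none of the points $t_i^nv$, $0\le n<L_j$, is an $(i,j)$-exit. These points lie on distinct $t_{i'}$-orbits, so they are exits independently. Hence
$$\mathrm P(v\in F_{i,j})\le(1-4^{-j-1})^{8^j}\le\exp(-2^{j-2}).$$

**Moving defects.** We maintain Borel functions $x_1,x_2,x_3,s:X\to\mathbb F_2$, all initially zero. Put $(e_1,e_2,e_3)=(1,0,0)$, and define the defect sets
$$D_i=\{v:\partial_ix(v)+e_i\ne s(v)\}.$$
Flipping $x_i$ at $t_iv,\dots,t_i^nv$ toggles $v$ and $t_i^nv$ in $D_i$ and changes no other defect. We call this an *$i$-slide* between the two points. Flipping $s(w)$ toggles $w$ in all three defect sets.

In stage $j$, do the following for every $i$ and every $v$ that lies in $D_i\setminus F_{i,j}$ at the start of the stage.

1. Perform an $i$-slide from $v$ to the first $(i,j)$-exit $w=t_i^nv$, $n\ge0$.
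2. Flip $s(w)$.
3. For both $i'\ne i$, perform an $i'$-slide between $w$ and the first point of $M_{i',j}$ among $w,t_{i'}^{-1}w,t_{i'}^{-2}w,\dots$

All flips are added modulo two, and each point receives finitely many of them in a stage. The net effect of one such move is to remove $v$ from $D_i$ and to toggle one point of $M_{i',j}$ in each of the other two sets $D_{i'}$. So after stage $j$,
$$D_i\subseteq M_{i,j}\cup F_{i,j}.$$

**Convergence.** The defects after stage $j$, and all points changed in stage $j+1$, lie in
$$E_j=\bigcup_i\Big(A_{i,j+1}\cup\bigcup_{0\le n<L_{j+1}}t_i^n(M_{i,j}\cup F_{i,j})\Big).$$
For every $v$,
$$\mathrm P(v\in E_j)\le3\Big(2^{-j-1}+8^{j+1}\big(16^{-j}+e^{-2^{j-2}}\big)\Big),$$
and this is summable in $j$. By Borel–Cantelli and Fubini, the markers can be chosen so that, for $\mu$-almost every $v$, each point of $\Gamma v$ lies in only finitely many $E_j$. On this invariant conull set the functions stabilize and the limit has no defects. It therefore satisfies (10). ∎

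### 6.2 No Finitary Solution

**Proposition 6.2.** $\Pi_{\rm ra}\notin\mathsf{ffiid}(\Gamma)$.

*Proof.* Suppose that $x=x(\omega)$ is a finitary solution with coding radius $R$. Obtain $\omega'$ by resampling each label independently with probability $\eta>0$. Put $y=x(\omega)+x(\omega')$. By (10), the bit
$$\sigma(v)=y_i(v)+y_i(t_iv)$$
does not depend on $i$. Define
$$\delta=\max_i\mathrm P(y_i(1)=1),\qquad\theta=\mathrm P(\sigma(1)=1).$$

For every $r$ we have $\delta\le\mathrm P(R>r)+\eta|B(1,r)|$. So $\delta\to0$ as $\eta\to0$. Also $\delta>0$. Indeed, some $x_i(1)$ is not almost surely constant, and by the Efron–Stein decomposition its values on $\omega$ and $\omega'$ have correlation at most $1-\eta$.

**Runs of disagreement are long.** The process $Y=(\sigma,y_1,y_2,y_3)$, restricted to $\langle t_1,t_2,t_3\rangle$, is a factor of iid on this free group. To see this, group the labels using a transversal of its left cosets.

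The bit $y_i(t_i)$ is a function of $Y(1)$ and also of $Y(t_i)$. So Theorem 3.2(b) gives
$$\sum_iH(y_i(1))\le H(Y(1))\le H(\sigma(1))+\sum_iH\big(y_i(1)\mid\sigma(1)\big).$$
That is, $\sum_iI(y_i(1);\sigma(1))\le H(\sigma(1))$.

By stationarity, the pair $(y_i(1),y_i(t_i))$ is equally likely to be $(1,0)$ or $(0,1)$. Thus $\mathrm P(y_i(1)=\sigma(1)=1)=\theta/2$. If $\theta>0$, then (1) yields
$$\frac{3\theta}2\Big(\log\frac1{2\delta}-1\Big)\le\theta\Big(\log\frac1\theta+1\Big).$$
In all cases, therefore,
$$\theta\le35\,\delta^{3/2}.\tag{11}$$

**Runs of disagreement are short.** Fix $r$ with $\mathrm P(R>r)\le1/4$. Fix $q$ such that, for each $i$, the balls $B(t_i^{qn},r)$, $n\in\mathbb Z$, are pairwise disjoint. Neither choice depends on $\eta$. Assume that $\eta|B(1,r)|\le1/4$.

If $y_i(v)=1$, then either $R(v)>r$ for $\omega$, or some label in $B(v,r)$ was resampled. This event has probability at most $1/2$, and such events are independent for disjoint balls. Hence $y_i$ equals one at all of $1,t_i,\dots,t_i^{q\ell}$ with probability at most $2^{-\ell}$.

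If $y_i(1)=1$ and this run is interrupted, then $\sigma(t_i^n)=1$ for some $0\le n<q\ell$. Consequently,
$$\delta\le2^{-\ell}+q\ell\,\theta.$$
Take $\ell=\lceil\log_2(2/\delta)\rceil$ and apply (11). We obtain
$$\tfrac12\le35q\,\lceil\log_2(2/\delta)\rceil\sqrt\delta,$$
which is false for small $\eta$. ∎

## 7 Concluding Remarks

The following questions remain open.

1. Is $\mathsf{ffiid}=\mathsf{fiid}$ on regular trees without edge colors? There a solution would have to choose its own lines, and the last step of Proposition 6.2 no longer applies.
2. Is perfect matching in $\mathsf{ffiid}$? If it is, Theorem 2.2 shows that its complexity is not $O(\Lambda_{1/3})$.
3. Does every problem in $\mathsf{ffiid}$ have polylogarithmic uniform complexity, as asked in [BCG+22]? Could $O(\Lambda_C)$ always suffice?
4. What is the supremum of the constants that can replace $1/3$ in Theorem 2.1?
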